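\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Existence and Uniqueness of the Stationary Kyle Equilibrium with
Arbitrary Gaussian Fundamentals and Noise Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stationary Kyle model of Vodret, Mastromatteo, T\'oth and
Benzaquen has exactly one linear equilibrium, for all purely nondeterministic
Gaussian fundamentals and noise trades. The insider is allowed to add
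independent noise to her orders. She does not do so when noise trades are ARMA
or have completely monotone autocovariances, including long memory. For some
smooth spectra she must, and then no pure linear equilibrium exists.
Uniqueness follows from an identity that compares two equilibria through a
mean of their price impact operators. The same identity applies to
finite-horizon markets with any number of assets and arbitrary information
flows. As an application, we show that two regularities found numerically in
the stationary model are exact in the Markov case and fail in general.
\end{abstract}

\section{Introduction}

Propagator models are a standard description of how trades move prices. They
write the price as a linear filter of past order flow,
$p_t=\sum_{k\ge0}G_kq_{t-k}$, and were introduced to reconcile persistent
order flow with nearly unpredictable returns \cite{BGPW}. The kernel $G$ is
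usually estimated. An economic theory should derive it from the behavior of
those who trade.

Vodret, Mastromatteo, T\'oth and Benzaquen \cite{VMTB} proposed such a theory.
They remove the terminal date from the model of Kyle \cite{Kyle} and let
dividends and noise trades be stationary Gaussian processes with general
autocovariances. The propagator then solves a nonlinear functional equation,
which they treat analytically in special cases and numerically in others. They
do not prove that a solution exists in general. They expect the equilibrium to
be unique, but state that they have no proof \cite[Section 3.1]{VMTB}. Both
questions matter, because the model has been compared with data \cite{VMTB2}
as a prediction of a single kernel.

The usual tools do not apply. There is no last date from which to start a
backward induction, and in general there is no finite-dimensional state. Nor
should best responses be expected to contract: their iteration is already
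locally unstable in Kyle's model with three dates \cite{CL}.

This paper answers both questions. Our main result, Propositions
\ref{p:exist} and \ref{p:unique}, is that there is exactly one linear
equilibrium. We impose no Markov structure, no smallness condition and no
bound on the spectral densities. We do allow the insider to randomize.
Proposition \ref{p:pure} shows that she does not use this option in the
specifications common in applications. Proposition \ref{p:mixed} shows that it
cannot be dispensed with in general.

The main new ingredient is a comparison of two equilibria. In each of them we
let the insider deviate toward her strategy in the other, after passing the
deviation through a causal filter. The filters are chosen so that the two
deviations have opposite effects on prices. Adding the first-order conditions
and using the efficiency of both prices leaves a sum of two nonnegative terms
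equal to zero. This argument uses neither stationarity nor normality, and it
also gives a uniqueness theorem for finite-horizon markets with several assets
(Proposition \ref{p:finite}).

Existence rests on a change of unknown. Instead of the propagator, we solve
for the cross-spectral density of prices and order flow. Its Wiener--Hopf
factorization always yields a propagator that cannot be manipulated, and the
equilibrium conditions define a self-map of a convex set.

The construction also describes the equilibrium. The insider's order is always
unpredictable from past order flow. Two stronger properties, reported in
\cite{VMTB} on numerical evidence for general autocovariances, turn out to be
exact for first-order autoregressions and false in general.

Section \ref{s:prelim} sets out the model. Section \ref{s:main} states the
existence, uniqueness and non-existence results, and Section \ref{s:appl}
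applies them to the specifications of \cite{VMTB}. Section \ref{s:conc} lists
what remains open. The proofs are in Appendix \ref{s:app}.

\paragraph{Related literature.}
The closest work is \cite{VMTB}. Earlier stationary models have an
autoregressive structure. Chau and Vayanos \cite{CV} study a monopolistic
insider who discounts her profits. Seiler and Taub \cite{ST} and Bernhardt,
Seiler and Taub \cite{BST} treat competing speculators in the frequency
domain, the latter by a contraction argument. We share with them the
Wiener--Hopf solution of the insider's problem for a given pricing rule; see
also Whiteman \cite{Whiteman}.

Kyle \cite{Kyle} proves uniqueness of the linear equilibrium with one asset, a
fixed value and independent noise trades. With a single trading date, Lambert,
Ostrovsky and Panov \cite{LOP} allow essentially arbitrary Gaussian
information, and Garcia del Molino et al.\ \cite{GMBB} and Sadzik and
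Woolnough \cite{SW} obtain uniqueness with several assets. We know of no
earlier uniqueness theorem for dynamic models with general information flows
and autocorrelated noise. Uniqueness among nonlinear equilibria is a different
question, recently settled for one date by Monteiro and Tourky \cite{MT}.

Randomization by an insider appears in Huddart, Hughes and Levine \cite{HHL},
where it is caused by the disclosure of trades, and in the finite games of
K\"uhn and Lorenz \cite{KL}. Unpredictability of the insider's orders is
familiar from continuous time \cite{Back,Cho}. The operator mean in our
finite-horizon argument is the parallel sum of Anderson and Duffin \cite{AD}.

\section{Mathematical preliminaries}\label{s:prelim}

\paragraph{Hardy spaces.}
Let $\D$ be the open unit disc and $\T$ the unit circle. Integrals over $\T$
use normalized Lebesgue measure. Every function $F$ on $\T$ below has real
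Fourier coefficients $F_k$, so that $\ip{F}{F'}=\int F\overline{F'}$ is real.
The associated norm is $\|\cdot\|$. We write $H^p$ for the Hardy spaces and
$[F]_+=\sum_{k\ge0}F_kz^k$. For $F,F'\in L^1$,
\[
F\simeq F'\quad\text{means}\quad F_k=F'_k\text{ for all }k\ge0 .
\]
Equivalently, $\overline{F-F'}\in zH^1$. Real-valued functions related by
$\simeq$ are equal. We use two standard facts \cite{Duren}.
\begin{enumerate}
\item[(H1)] If $F\simeq F'$ and $g\in H^\infty$, then
$\bar gF\simeq\bar gF'$. The same holds for $g\in H^2$ if $F,F'\in L^2$.
Moreover, $\bar g\simeq g_0$.
\item[(H2)] A function in $H^1$ that vanishes on a set of positive measure is
zero.
\end{enumerate}

\paragraph{The market.}
Let $(\varepsilon_t)$ and $(\eta_t)$, $t\in\mathbb Z$, be independent standard
Gaussian white noises, and let $L$ be the lag operator. The insider's
valuation of the asset and the noise trades are
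\[
v_t=V(L)\varepsilon_t,\qquad u_t=N(L)\eta_t .
\]
Throughout, $V\in H^2$ is nonzero and $N\in H^2$ is outer, with $N_0>0$. By
the Wold decomposition, this covers all purely nondeterministic centered
stationary Gaussian noise trades. Section \ref{s:div} derives $V$ from
dividends.

At date $t$ the insider knows $\varepsilon_s$ for $s\le t$. From past order
flow she also knows $u_s$, and hence $\eta_s$, for $s<t$. She submits an order
$x_t$. Market makers observe only the total order flow $q_t=x_t+u_t$ and its
past.

\paragraph{Propagators.}
A \emph{propagator} is a real sequence $(G_k)_{k\ge0}$ such that
$\sum_{s\le t}h_tG_{t-s}h_s\ge0$ for every finitely supported real sequence
$h$. This is the insider's second-order condition, and a form of the absence
of price manipulation \cite{HS,Gatheral}. By the Carath\'eodory--Toeplitz
theorem, it says that $G(z)=\sum_kG_kz^k$ is holomorphic in $\D$ with
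$\re G\ge0$.

If $G\ne0$, then $\re G>0$ in $\D$. The functions
\[
R=\frac1{1+G}\qquad\text{and}\qquad GR=1-R
\]
are then zero-free in $\D$ and bounded by one. Thus $G$ has finite nonzero
nontangential limits almost everywhere on $\T$. There we put $S=2\re G\ge0$.

For $\tau>0$, the function $G/(1+\tau G)$ is in $H^\infty$. It is dominated by
$|G|$ and tends to $G$ as $\tau\downarrow0$. It follows that
\[
\mathcal D(G):=\{h\in H^2:Gh\in L^2\}=RH^2 ,
\]
and that this space is dense in $H^2$.

\paragraph{Strategies.}
A \emph{strategy} is a triple $(A,B,f)$, where $A\in H^2$, $B\in zH^2$ and
$f\ge0$ is integrable. The corresponding orders are
\[
x_t=A(L)\varepsilon_t+B(L)\eta_t+\zeta_t .
\]
Here $\zeta$ is a centered stationary Gaussian process with spectral density
$f$, independent of $(\varepsilon,\eta)$ and known only to the insider. The
strategy is \emph{pure} if $f=0$. Put
\[
Q=N+B,\qquad w=|A|^2+|Q|^2+f ,
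\]
so that $w$ is the spectral density of order flow.

A strategy is \emph{admissible} for $G$ if $\int|G|^2w<\infty$. The price
$p_t=G(L)q_t$ is then defined by the spectral calculus and has finite
variance. Approximating $G$ by $G/(1+\tau G)$ shows that $p_t$ lies in the
closed linear span of $(q_s)_{s\le t}$. The insider's expected profit per
period is
\[
\Pi=\E[x_t(v_t-p_t)]=\ip{A}{V-GA}-\ip{B}{GQ}-\tfrac12\int Sf .
\]

\paragraph{Equilibrium.}
\begin{definition}\label{d:eq}
A \emph{linear equilibrium} is a propagator $G$ and an admissible strategy
such that the strategy maximizes $\Pi$ among admissible strategies, and
$p_t=\E[v_t\mid q_s,\,s\le t]$.
\end{definition}

Only stationary linear deviations are considered here, which makes the
uniqueness result stronger. Section \ref{s:dev} treats other deviations.

\begin{lemma}\label{l:char}
A propagator and an admissible strategy form a linear equilibrium if and only
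if
\begin{align}
\ip{V-GA}{h}&=\ip{A}{Gh}&&\text{for all }h\in\mathcal D(G),\label{E1}\\
-\ip{GQ}{h}&=\ip{B}{Gh}&&\text{for all }h\in\mathcal D(G)\text{ with }h_0=0,
\label{E2}\\
Sf&=0&&\text{almost everywhere},\label{E3}\\
V\bar A&\simeq Gw.\label{E4}
\end{align}
In this case $SA\ne0$ on a set of positive measure.
\end{lemma}

Let $\mathcal F_t$ be generated by $(\varepsilon_s)_{s\le t}$,
$(\eta_s)_{s<t}$ and $\zeta$. When $\sum_k|G_k|<\infty$, conditions
\eqref{E1}--\eqref{E3} say that
\[
\E\Big[v_t-p_t-\sum_{k\ge0}G_kx_{t+k}\,\Big|\,\mathcal F_t\Big]=0 .
\]
This is the first-order condition of the insider's problem in
\cite[eq.~(20)]{VMTB}, and \eqref{E4} is the pricing rule of that paper. Their
stationary equilibria with summable kernels are therefore pure linear
equilibria in our sense.

\section{Existence and uniqueness}\label{s:main}

We first construct an equilibrium and show that there is no other. We then
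consider nonstationary deviations, the need for randomization, and finite
horizons.

\subsection{Existence}

\begin{proposition}\label{p:exist}
A linear equilibrium exists. It can be written as
\[
G=P/W,\qquad A=aW,\qquad Q=bW,\qquad w=|W|^2,
\]
where $a,b\in H^\infty$ satisfy $|a|^2+|b|^2\le1$, the function $W$ has no
zero in $\D$, and, for some real $\gamma$,
\begin{equation}\label{e:PW}
P=[V\bar a]_+,\qquad W=\gamma+[N\bar b]_+ .
\end{equation}
In this equilibrium $\E[x_t\mid q_s,\,s<t]=0$.
\end{proposition}

The price has spectral density $|P|^2$. By \eqref{e:PW}, prices inherit their
memory from fundamentals, while order flow inherits its memory from noise
trades. The propagator is the ratio that converts one into the other.

The proof takes $Z=P\bar W$, the cross-spectral density of price and order
flow, as the unknown. A smooth $Z$ with positive real part has a Wiener--Hopf
factorization, and $G=P/W=Z/|W|^2$ is automatically a propagator. In
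equilibrium,
\[
Z\simeq S|A|^2\qquad\text{and}\qquad\bar Z\simeq S|Q|^2 .
\]
These relations recover $Z$ from the insider's best response to $G$, and the
result again has nonnegative real part. We apply Brouwer's theorem to this map
for polynomial data and then pass to the limit.

\subsection{Uniqueness}

\begin{proposition}\label{p:unique}
Any two linear equilibria have the same $G$, $A$, $B$ and $f$.
\end{proposition}

To see the argument, mark a second equilibrium with primes. Take bounded
causal filters $\theta$ and $\theta'$ of the form
\[
\theta=G'/M,\qquad\theta'=G/M,\qquad K:=G\theta=G'\theta' .
\]
Test the first equilibrium against the deviation $\theta(x'-x)$ and the second
against $\theta'(x-x')$. The sum of the two first-order conditions is
\begin{equation}\label{e:key}
\ip{p'-p}{M^{-1}(p'-p)}+\ip{x'-x}{K(x'-x)}=0 .
\end{equation}
If $M$ and $K$ have positive real parts, both terms must vanish. The natural
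choice is $M=G+G'$, but $G'/(G+G')$ may be unbounded. The choice
\[
M=\big(\sqrt G+\sqrt{G'}\big)^2
\]
has the required signs and always gives bounded filters.

\subsection{Nonstationary deviations}\label{s:dev}

The equilibrium strategy is also optimal in the long run against deviations
that are neither linear nor stationary. For a process $(h_t)_{t\ge0}$, write
$(Gh)_t=\sum_{s=0}^tG_{t-s}h_s$.

\begin{proposition}\label{p:dev}
Consider the linear equilibrium, with profit $\Pi$. Let $h_t$ be
$\mathcal F_t$-measurable, with $\sup_t\E[h_t^2+(Gh)_t^2]<\infty$. Then
\[
\limsup_{r\uparrow1}\,(1-r)\sum_{t\ge0}r^t\,
\E\big[(x_t+h_t)(v_t-p_t-(Gh)_t)\big]\le\Pi .
\]
\end{proposition}

\subsection{Pure strategies and non-existence}

By \eqref{E3}, the insider randomizes only at frequencies where trading has no
impact cost. A mild condition on either primitive rules these out.

\begin{proposition}\label{p:pure}
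Suppose that $V$ or $N$ extends holomorphically across $\T\setminus\{1\}$.
Then $S>0$ almost everywhere, and the linear equilibrium is pure.
\end{proposition}

A singularity at frequency zero is allowed, so long memory is covered. The
hypothesis cannot be replaced by smoothness.

\begin{proposition}\label{p:mixed}
There are $V,N\in C^\infty(\T)$, with $\re N\ge1/2$, for which no pure linear
equilibrium exists.
\end{proposition}

In this example the insider is indifferent to trading in a band of
frequencies. Prices are efficient only if she fills that band with a specific
amount of independent noise.

\subsection{Finite horizon and several assets}

Consider now $d$ assets and dates $t=1,\dots,T$. The values $v_t$ and noise
trades $u_t$ are arbitrary square-integrable random vectors in $\mathbb R^d$.
The insider has a filtration $(\mathcal F_t)$, and $u_s$ is
$\mathcal F_t$-measurable for $s<t$. Public news is a second filtration
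$(\mathcal P_t)$. A \emph{linear pricing rule} is
\[
p_t=\pi_t+\sum_{s\le t}G_{ts}q_s ,
\]
where the $G_{ts}$ are deterministic $d\times d$ matrices and $\pi_t$ is
square-integrable and $\mathcal P_t$-measurable.

In an equilibrium $(G,\pi,x)$, the orders maximize
$\E\sum_tx_t\cdot(v_t-p_t)$ over all square-integrable
$(\mathcal F_t)$-adapted processes, and
$p_t=\E[v_t\mid\mathcal P_t,q_1,\dots,q_t]$. We call the equilibrium
\emph{regular} if the insider's problem is strictly concave. This means that
$G+G^\top$ is positive definite, where $G$ is viewed as a block lower
triangular matrix.

\begin{proposition}\label{p:finite}
Let $(G,\pi,x)$ be a regular equilibrium and $(G',\pi',x')$ any equilibrium
with a linear pricing rule. Then $p=p'$. If the second equilibrium is also
regular, then $x=x'$. If, for every $t$, no nontrivial linear combination of
the entries of $u_t$ is almost surely equal to an
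$\mathcal F_t\vee\mathcal P_T$-measurable variable, then
$(G,\pi,x)=(G',\pi',x')$.
\end{proposition}

Information may arrive over time, noise trades may be correlated with each
other and with values, and cross-impact need not be symmetric.

\section{Application to market microstructure}\label{s:appl}

\subsection{Dividends}\label{s:div}

In \cite{VMTB} the asset pays stationary Gaussian dividends $\mu_t$,
independent of noise trades, and the insider observes them up to date $t-1$.
Her valuation is $v_t=\sum_{s\ge t}\E[\mu_s\mid\mu_j,\,j<t]$. Suppose that
dividends are purely nondeterministic and that this series converges in mean
square to a nonzero limit. Writing $\mu_{t-1}=D(L)\varepsilon_t$ with $D$
outer, we obtain our model with $V_j=\sum_{k>j}D_k$.

Conversely, every smooth $V$ arises in this way. Take $D=d_0-(1-z)V$ with a
constant $d_0>2\sup|V|$, so that $D$ is outer. Hence Proposition
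\ref{p:mixed} and the examples below all occur for dividends and noise trades
with summable autocovariances.

\subsection{Markov and long-memory specifications}

If $V$ and $N$ are rational, as for ARMA processes, the equilibrium is pure by
Proposition \ref{p:pure}. The backward shifts of a rational function span a
finite-dimensional space of rational functions. By \eqref{e:PW}, the
propagator is therefore rational.

In the Markov case, $V=V_0/(1-\rho_vz)$ and $N=N_0/(1-\rho_uz)$. Then
$[V\bar a]_+=a(\rho_v)V$ and $[N\bar b]_+=b(\rho_u)N$, so
\[
G(z)=\frac{a(\rho_v)V_0\,(1-\rho_uz)}{(1-\rho_vz)(W_0-\gamma\rho_uz)} .
\]
Thus the kernel has at most two decay rates, and no equilibrium of another
form exists.

Next suppose that the autocovariances of noise trades are completely monotone,
that is, $\E[u_0u_k]=\int_{[0,1)}\rho^{|k|}\,\nu(d\rho)$ for a finite nonzero
measure $\nu$. This includes the power laws $(1+|k|/\tau)^{-\kappa}$ used in
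\cite{VMTB}, for every $\kappa>0$. The spectral density is
\[
|N|^2=\int\frac{1-\rho^2}{|1-\rho z|^2}\,\nu(d\rho).
\]
It is bounded away from zero and real-analytic on $\T\setminus\{1\}$, so its
outer factor extends across that arc. The unique linear equilibrium is thus
pure, whatever the dividends. This holds even for $\kappa\le1$, when the
autocovariances are not summable.

\subsection{Return covariances and camouflage}

On numerical evidence, two properties are proposed in
\cite[Section 4.2]{VMTB} for all summable autocovariances.
\begin{enumerate}
\item[(R1)] The autocovariances of price changes are proportional to those of
changes in $v$. Equivalently, $|P|^2$ is a multiple of $|V|^2$.
\item[(R2)] At nonzero lags, the autocovariances of order flow are
proportional to those of noise trades. Equivalently, $w$ is an affine function
of $|N|^2$.
\end{enumerate}

\begin{proposition}\label{p:reg}
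If $V=V_0/(1-\rho z)$ with $|\rho|<1$, then (R1) holds for every $N$. If
$N=N_0/(1-\rho z)$ with $|\rho|<1$, then (R2) holds for every $V$. However:
\begin{enumerate}
\item (R1) fails for $N=1$ and $V=(1-\rho z)^{-2}$ with $1/\sqrt2<\rho<1$;
\item (R2) fails for $N=1+z/2+z^2/2$ and $V=N+1$.
\end{enumerate}
\end{proposition}

The form of camouflage that holds in general is the one in Proposition
\ref{p:exist}: market makers cannot forecast the insider's next order. Total
order flow need not mimic noise trading.

\section{Concluding remarks}\label{s:conc}

In the stationary Kyle model, the spectra of fundamentals and noise trades
determine one propagator. The absence of price manipulation, usually imposed
as a restriction on the kernel, is also what forces uniqueness, since it gives
both terms in \eqref{e:key} their sign.

Our results concern linear pricing rules, and we do not exclude equilibria
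with nonlinear ones. We also do not treat steady states with discounting,
existence with several assets, or competing insiders who learn from prices. In
the last case each insider faces her own effective impact operator, and the
first-order conditions no longer add up to \eqref{e:key}.

\appendix
\section{Appendix}\label{s:app}
\subsection{Proofs}

\subsubsection{Proof of Lemma \ref{l:char}}

The admissible strategies are the triples $(A+h,B+k,\tilde f)$ with
$h,k\in\mathcal D(G)$, $k_0=0$ and $\int|G|^2\tilde f<\infty$. Switching to
such a strategy changes the profit by
\[
\ip{V-GA}{h}-\ip{A}{Gh}-\ip{GQ}{k}-\ip{B}{Gk}
-\tfrac12\int S\big(|h|^2+|k|^2+\tilde f-f\big).
\]
Since $S\ge0$ and $\tilde f=0$ is allowed, optimality is equivalent to
\eqref{E1}--\eqref{E3}.

The covariance $\E[(v_t-p_t)q_{t-j}]$ is the $j$th Fourier coefficient of
$V\bar A-Gw$. All variables are jointly Gaussian, and $p_t$ lies in the closed
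span of $(q_s)_{s\le t}$. So the pricing condition is equivalent to
\eqref{E4}.

Finally, \eqref{E1} reads $\ip{V}{h}=\int SA\bar h$. If $SA=0$ almost
everywhere, the density of $\mathcal D(G)$ gives $V=0$, which is
excluded.\done

\subsubsection{Proof of Proposition \ref{p:exist}}

Put $y=N_0$. Fix a large integer $n$ and let $\delta=1/n$. Let $V^n$ and $N^n$
be the Taylor polynomials of degree $n$ of $V$ and $N$, with $V^n\neq0$. We
suppress the index $n$ on all other objects in Steps 1--3.

\medskip\noindent\emph{Step 1: a fixed point.}
Consider the nonempty compact convex set
\[
\mathcal Z=\Big\{Z=\sum_{|k|\le n}Z_kz^k:\ Z_0=1,\ Z_k\in[-1,1],\
\re Z\ge\delta\text{ on }\T\Big\}.
\]
For $Z\in\mathcal Z$, let $\ell=\log Z$ be the principal logarithm, and put
\[
P=\exp\sum_{k\ge0}\ell_kz^k,\qquad W=\exp\sum_{k\ge1}\ell_{-k}z^k,\qquad
G=P/W .
\]
These functions are holomorphic and zero-free near $\overline{\D}$, and
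positive at $0$. On $\T$ we have $Z=P\bar W$ and $G=Z/|W|^2$. Thus $G$ is a
propagator with $S>0$ on $\T$. Write $S=|H|^2$, where $H$ is holomorphic and
zero-free near $\overline{\D}$ and $H_0>0$. Define
\[
\alpha=[V^n/\bar H]_+,\qquad\beta=[\bar GN^n/\bar H]_++c/H_0 ,
\]
where the real number $c$ is chosen so that $\beta_0=H_0y$. Both are
polynomials of degree at most $n$. They are nonzero, because $\beta_0>0$ and
the leading coefficient of $\alpha$ is that of $V^n$ divided by $H_0$. With
$A=\alpha/H$ and $Q=\beta/H$, fact (H1) gives
\begin{equation}\label{e:br}
SA\simeq V^n,\qquad SQ\simeq\bar GN^n+c,\qquad Q_0=y .
\end{equation}
Now set
\[
\Phi(Z)=1+(1-\delta)\sum_{k=1}^n\left(
\frac{(|\alpha|^2)_k}{\|\alpha\|^2}\,z^k+
\frac{(|\beta|^2)_k}{\|\beta\|^2}\,\bar z^k\right).
\]
Its coefficients lie in $[-1,1]$, and
\[
\re\Phi(Z)=\delta+\frac{1-\delta}2\left(\frac{|\alpha|^2}{\|\alpha\|^2}
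+\frac{|\beta|^2}{\|\beta\|^2}\right)\ge\delta .
\]
So $\Phi$ maps $\mathcal Z$ into itself. The functions $\log Z$ and
$\log\re Z$ depend continuously on $Z$ in $C^1(\T)$. Hence $P$, $W$, $H$ and
their reciprocals depend continuously on $Z$ in the uniform norm, and $\Phi$
is continuous. By Brouwer's theorem it has a fixed point $Z$.

\medskip\noindent\emph{Step 2: identities at the fixed point.}
Replacing $G$ by $\lambda G$, with $\lambda>0$, changes $(\alpha,\beta)$ into
$(\alpha/\sqrt\lambda,\sqrt\lambda\,\beta)$. Choose $\lambda$ so that the new
polynomials satisfy $\|\alpha\|^2=\|\beta\|^2=:m$, and keep the same letters
for the rescaled objects. Then \eqref{e:br} still holds. Multiply $P$ and $W$
by positive constants so that $P/W=G$ and $P\bar W=mZ/(1-\delta)$. With
$e=\delta m/(1-\delta)$, the equation $Z=\Phi(Z)$ becomes
\begin{equation}\label{e:fp}
P\bar W\simeq S|A|^2+e,\qquad\bar PW\simeq S|Q|^2+e .
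\end{equation}
In particular, $\ip PW=m+e$ and $e=\delta\ip PW$. Adding the two relations
gives an identity between real functions:
\[
S|W|^2=S\big(|A|^2+|Q|^2\big)+2e .
\]
Hence $a=A/W$ and $b=Q/W$ satisfy $|a|^2+|b|^2\le1$ on $\overline{\D}$. Since
$b_0W_0=y$, we also have $W_0\ge y$.

Multiply the first two relations in \eqref{e:br} by $\bar A$ and $\bar Q$,
respectively, and use \eqref{e:fp}. This gives
\begin{equation}\label{e:mm}
P\bar W\simeq V^n\bar A+e,\qquad\bar PW\simeq\bar PN^n\bar b+cy+e .
\end{equation}
Multiplying by $1/\bar W$ and $1/\bar P$, respectively, we get
\begin{equation}\label{e:PWn}
P=[V^n\bar a]_++\frac e{W_0},\qquad W=[N^n\bar b]_++\frac{cy+e}{P_0} .
\end{equation}
The constant term of the second relation in \eqref{e:mm} is
\begin{equation}\label{e:m}
m=\ip{N^n}{Pb}+cy .
\end{equation}

\medskip\noindent\emph{Step 3: bounds independent of $n$.}
The coefficients of $V^n\bar a$ of index at least $j$ involve only the
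coefficients of $V$ of index at least $j$, and similarly for $N^n\bar b$. As
$|a|,|b|\le1$, it follows from \eqref{e:PWn} that, for $j\ge1$,
\begin{equation}\label{e:tail}
\sum_{k\ge j}P_k^2\le\sum_{k\ge j}V_k^2,\qquad
\sum_{k\ge j}W_k^2\le\sum_{k\ge j}N_k^2 .
\end{equation}
Thus $\|W\|\le\kappa W_0$, where $\kappa=1+\|N\|/y$. Therefore
$e/W_0\le\delta\kappa\|P\|$. Once $\delta\kappa\le1/2$, \eqref{e:PWn} yields
$\|P\|\le2\|V\|$.

To bound $W_0$, put $C=2\|V\|\|N\|$ and $\sigma=S|W|^2$. We have
$\int\sigma=2m/(1-\delta)\le4m$. Multiplying \eqref{e:br} by $\bar W$ gives
\[
\sigma a\simeq\bar WV^n,\qquad\sigma b\simeq\bar PN^n+cW_0 .
\]
Every Fourier coefficient of $\sigma a$ and $\sigma b$ is at most $4m$ in
absolute value. Fix $k$ with $V_k\ne0$, and let $n\ge k$. The $k$th
coefficient of the first relation and the constant term of the second give
\begin{equation}\label{e:bd}
W_0|V_k|\le4m+C,\qquad|c|W_0\le4m+C .
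\end{equation}
Suppose that $W_0\ge8y$. Then \eqref{e:m} and \eqref{e:bd} imply
$m\le C+(4m+C)/8$, so $m\le3C$ and $W_0\le13C/|V_k|$. In all cases,
\[
y\le W_0\le\max\{8y,\,13C/|V_k|\}.
\]
Consequently $\|W\|$, $m$ and $c$ are bounded, and $e\to0$ as $n\to\infty$.

\medskip\noindent\emph{Step 4: the limit.}
Restore the index $n$. By Step 3 and \eqref{e:tail}, the sequences $(P^n)$ and
$(W^n)$ are relatively compact in $H^2$. Along a subsequence, $P^n\to P$ and
$W^n\to W$ in norm and almost everywhere, $a^n\to a$ and $b^n\to b$ weak$^*$
in $H^\infty$, and $c^n\to c$. Also $m^n\to m:=\ip PW$.

Since $W_0\ge y$, Hurwitz's theorem shows that $W$ has no zero in $\D$. Thus
$G=P/W$ is a locally uniform limit of propagators, and is a propagator. By
(H2), $W\ne0$ almost everywhere, so $G^n\to G$ almost everywhere on $\T$. The
bound $|a|^2+|b|^2\le1$ passes to the limit in $\D$, and hence holds on $\T$.
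Define
\[
A=aW,\qquad Q=bW,\qquad B=Q-N,\qquad f=|W|^2\big(1-|a|^2-|b|^2\big).
\]
Then $B_0=0$, $w=|W|^2$ and $|G|^2w=|P|^2$. So $(A,B,f)$ is an admissible
strategy. The sequences $A^n$, $Q^n$, $G^nA^n=P^na^n$ and $G^nQ^n=P^nb^n$
converge weakly in $L^2$ to $A$, $Q$, $GA$ and $GQ$. Taking limits of Fourier
coefficients in \eqref{e:mm} and \eqref{e:PWn} gives \eqref{E4} and
\eqref{e:PW}.

Let $h=Rg\in\mathcal D(G)$, with $g\in H^2$, and put $h^n=g/(1+G^n)$. By
dominated convergence, $h^n\to h$ and $G^nh^n\to Gh$ in norm. From
\eqref{e:br},
\begin{align*}
\ip{V^n-G^nA^n}{h^n}&=\ip{A^n}{G^nh^n},\\
\ip{G^nQ^n}{h^n}+\ip{Q^n-N^n}{G^nh^n}&=c^nh^n_0 .
\end{align*}
In the limit we obtain \eqref{E1} and
\begin{equation}\label{e:c}
\ip{GQ}{h}+\ip{B}{Gh}=c\,h_0\qquad\text{for all }h\in\mathcal D(G),
\end{equation}
which contains \eqref{E2}.

It remains to prove \eqref{E3}. Take $h=A$ in \eqref{E1} and use \eqref{E4} to
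get $\int S|A|^2=\ip VA=m$. Take $h=Q$ in \eqref{e:c} and use the limit of
\eqref{e:m} to get $\int S|Q|^2=\ip{N}{Pb}+cy=m$. Since
$\int Sw=2\ip PW=2m$, we conclude that $\int Sf=0$. By Lemma \ref{l:char} we
have a linear equilibrium.

Finally, the cross-spectral density of $x$ and $q$ is
\[
w-N\bar Q=\bar W(W-N\bar b)\simeq\gamma W_0 ,
\]
by \eqref{e:PW} and (H1). Hence $\E[x_tq_{t-k}]=0$ for all $k\ge1$, and
normality gives the last claim.\done

\subsubsection{Proof of Proposition \ref{p:unique}}

Take two linear equilibria. By Lemma \ref{l:char}, $G$ and $G'$ are nonzero,
and the set $E=\{S>0\}$ has positive measure. We represent the processes by
vectors in $L^2(\T;\mathbb C^4)$:
\begin{align*}
v&=(V,0,0,0),&x&=(A,B,\sqrt f,0),\\
u&=(0,N,0,0),&x'&=(A',B',0,\sqrt{f'}).
\end{align*}
Put $q=x+u$, $p=Gq$, $q'=x'+u$ and $p'=G'q'$. By \eqref{E4} and (H1),
\begin{equation}\label{e:orth}
\ip{v-p}{gq}=\ip{v-p'}{gq'}=0\qquad\text{for all }g\in H^\infty .
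\end{equation}
Moreover,
\begin{equation}\label{e:foc}
\ip{v-p}{h}=\ip{x}{Gh}
\end{equation}
whenever $h\in H^2\oplus zH^2\oplus L^2\oplus L^2$ and $Gh$ is
square-integrable. For the first two coordinates this is \eqref{E1} and
\eqref{E2}. For the third it follows from $(G+\bar G)\sqrt f=0$, and for the
fourth both sides vanish. The same statement holds with primes.

The principal roots $\sqrt G$ and $\sqrt{G'}$ take values in the sector
$|\arg|\le\pi/4$. Hence $M=(\sqrt G+\sqrt{G'})^2$ satisfies
$|M|\ge|G|+|G'|$ in $\D$, and so $\theta=G'/M$ and $\theta'=G/M$ belong to
$H^\infty$. Put
\[
K=G\theta=G'\theta'=\big(G^{-1/2}+G'^{-1/2}\big)^{-2}.
\]
The sector is a convex cone, invariant under inversion. Thus $\re(1/M)\ge0$
and $\re K\ge0$ almost everywhere on $\T$. Both inequalities are strict almost
everywhere on $E$, where $\sqrt G$ lies in the interior of the sector.

Let $h=\theta(x'-x)=\theta(q'-q)$. The function
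$Gh=K(q'-q)=\theta'p'-\theta p$ is square-integrable, so \eqref{e:foc}
applies. By \eqref{e:orth}, its left side equals
$\ip{v-p}{\theta q'}=\ip{p'-p}{\theta q'}$. This proves the first identity
below, and the second follows by symmetry:
\begin{equation}\label{e:two}
\ip{p'-p}{\theta q'}=\ip{x}{K(x'-x)},\qquad
\ip{p-p'}{\theta'q}=\ip{x'}{K(x-x')}.
\end{equation}
Add them and note that $\theta q'-\theta'q=(p'-p)/M$. We obtain \eqref{e:key},
that is,
\[
\int\re(1/M)\,|p'-p|^2+\int\re K\,|x'-x|^2=0 .
\]
Therefore $x=x'$ and $p=p'$ almost everywhere on $E$. By (H2), $A=A'$ and
$B=B'$. Since $Q_0>0$, the function $Q$ is nonzero almost everywhere, and
$GQ=G'Q$ on $E$ gives $G=G'$ on $E$. Applying (H2) to $R-R'$ yields $G=G'$.

Subtracting the two versions of \eqref{E4} now gives $G(f-f')\simeq0$. The
conjugate of $G(f-f')$ is thus in $H^1$, and it vanishes on $E$ by \eqref{E3}.
By (H2) it is zero. As $G\ne0$ almost everywhere, $f=f'$.\done

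\subsubsection{Proof of Proposition \ref{p:dev}}

The deviation changes the profit at date $t$ by
\[
h_t(v_t-p_t)-x_t(Gh)_t-h_t(Gh)_t .
\]
The sum $\sum_tr^th_t(Gh)_t$ is almost surely nonnegative, by Parseval's
identity and $\re G(\sqrt r\,z)\ge0$. To treat the other terms, let $k=h+Gh$.
This process is adapted and bounded in $L^2$, and $h=Rk$, $Gh=(1-R)k$ as
convolutions on $t\ge0$. Rearranging an absolutely convergent series,
\[
\sum_{t\ge0}r^t\,\E\big[h_t(v_t-p_t)-x_t(Gh)_t\big]
=\sum_{s\ge0}r^s\,\E[k_sY^r_s],
\]
where
\[
Y_s^r=\sum_{j\ge0}r^j\big(R_j(v_{s+j}-p_{s+j})-(1-R)_j\,x_{s+j}\big).
\]
The spectral measures involved are absolutely continuous and $R$ is bounded.
So, as $r\uparrow1$, $Y^r_s$ converges in $L^2$, uniformly in $s$, to a
stationary Gaussian process $Y_s$. The transfer functions from $\varepsilon$,
$\eta$ and $\zeta$ to $Y$ are
\[
\bar R(V-SA),\qquad-\bar R(GQ+\bar GB),\qquad-\bar RS .
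\]
The first is orthogonal to $H^2$ by \eqref{E1}. The second is orthogonal to
$zH^2$ by \eqref{E2}. The third vanishes where $f>0$ by \eqref{E3}. Hence
$Y_s$ is centered and independent of $\mathcal F_s$, and $\E[k_sY_s]=0$. It
follows that $\sup_s|\E[k_sY_s^r]|\to0$, which proves the claim.\done

\subsubsection{Proof of Proposition \ref{p:pure}}

We use Privalov's uniqueness theorem \cite{Koosis}: a holomorphic function on
a Jordan domain with rectifiable boundary is zero if it has nontangential
limit zero on a boundary set of positive length. Suppose that
$E_0=\{S=0\}$ has positive measure.

Assume first that $N$ extends across $\T\setminus\{1\}$. By \eqref{E2}, the
function
\[
F=\bar R(GQ+\bar GB)=\bar R(SQ-\bar GN)\in L^2
\]
is orthogonal to $zH^2$, so $\bar F\in H^2$. The function $\Psi=-\bar F/(RG)$
is holomorphic in $\D$, and its nontangential limits equal $\bar N$ almost
everywhere on $E_0$. On $\T$ we have $\overline{N(z)}=N(1/z)$, and the right
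side is holomorphic near $\T\setminus\{1\}$.

Apply Privalov's theorem to $\Psi(z)-N(1/z)$ on the intersection of $\D$ with
a small disc centered at a density point of $E_0\setminus\{1\}$. This function
vanishes there, and so it vanishes along the whole arc $\T\setminus\{1\}$ by
analytic continuation. Thus $\Psi=\bar N$ almost everywhere, which says that
$SQ=0$ almost everywhere. As $Q\neq0$ almost everywhere, this contradicts
Lemma \ref{l:char}.

If instead $V$ extends, take $F=\bar R(V-SA)$, so that $\bar F\in H^2$ by
\eqref{E1}. The same argument with $\Psi=\bar F/R$ gives $SA=0$ almost
everywhere, again contradicting Lemma \ref{l:char}. Hence $S>0$ almost
everywhere, and $f=0$ by \eqref{E3}.\done

\subsubsection{Proof of Proposition \ref{p:mixed}}

Write $z=e^{i\omega}$. For a smooth odd function $\varphi(\omega)$ of period
$2\pi$, put
\[
U=e^{2i\varphi},\qquad g=\sum_{k\in\mathbb Z}U_{|k|}z^k .
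\]
The function $g$ is smooth and real, and $g\simeq U$.

\medskip\noindent\emph{Step 1: there is such a $\varphi$ with
$|\varphi|\le\pi/2$, $\varphi=\pi/2$ on an interval, and $g>0$.}
Start from $\varphi^*=\arg(1-rz)^{-1/2}$, where $0<r<1$. Then
$|\varphi^*|<\pi/4$ and $U^*=(1-r/z)^{1/2}(1-rz)^{-1/2}$. Deforming the Cauchy
integral onto the cut $[1/r,\infty)$ gives, for $k\ge0$,
\[
U^*_k=\frac1\pi\int_0^rt^k\sqrt{\frac{1-rt}{t(r-t)}}\,dt .
\]
The square root is at least one. Summing the Poisson kernels, we find
\[
g^*(z)\ge\frac1\pi\int_0^r\frac{1-t^2}{|1-tz|^2}\,dt>0,\qquad
g^*(1)\ge\frac1\pi\log\frac1{1-r}.
\]

Fix a smooth $\chi$ with values in $[0,1]$, equal to one on $[-1,1]$ and
supported in $[-2,2]$. For $\omega_0\in(0,\pi)$ and small $\tau>0$, let
$\varphi$ be the odd function given on $[0,\pi]$ by
\[
\varphi=\varphi^*+\chi\Big(\frac{\omega-\omega_0}\tau\Big)
\Big(\frac\pi2-\varphi^*\Big).
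\]
The difference $\psi=U-U^*$ is bounded by $2$ and supported on two arcs of
total length $8\tau$. If $\tau\sup|d\varphi^*/d\omega|\le1$, then
$|d\psi/d\omega|\le C_1/\tau$, with $C_1$ depending only on $\chi$. Hence
\[
\sum_k|\psi_k|\le\Big(\frac2\tau+1\Big)\int|\psi|
+\Big(\sum_{|k|>1/\tau}k^{-2}\Big)^{1/2}\Big\|\frac{d\psi}{d\omega}\Big\|
\le C_2 ,
\]
where $C_2$ also depends only on $\chi$. Thus $|g-g^*|\le2C_2$.

Choose $r$ so that $g^*(1)>2C_2$. Then choose $\omega_0$ so small that
$g^*>2C_2$ on a neighborhood $J$ of the two points $e^{\pm i\omega_0}$. On $J$
we have $g>0$. Off $J$, the function $[\psi]_+$ is the Cauchy integral of
$\psi$ at a distance from its support that is bounded below. So it is
$O(\tau)$ uniformly, and so is $g-g^*$. For small $\tau$ we get $g>0$ on all
of $\T$.

\medskip\noindent\emph{Step 2: an equilibrium with $f\ne0$.}
Let $G$ be the exponential of the holomorphic function that vanishes at $0$
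and has imaginary part $\varphi$ on $\T$. Then $G$ is a smooth zero-free
propagator, $U=G/\bar G$, and $S=0$ on two symmetric arcs. Choose a smooth
even $f\ne0$, supported in these arcs, with $0\le f<g$. Let $A$ be the outer
function with $|A|^2=g-f$ and $A_0>0$, and set
\[
V=[SA]_+,\qquad N=1+\sum_{k\ge1}U_kz^k,\qquad B=1-N .
\]
All these functions are smooth. We have $V\neq0$, since
$\ip VA=\int S|A|^2>0$. Also $\re N=1+(g-U_0)/2\ge1/2$, so $N$ is outer. Note
that $Q=1$ and $w=1+g$.

Conditions \eqref{E1} and \eqref{E3} hold by construction. Condition
\eqref{E2} holds because $GQ+\bar GB=\bar G\sum_{k\le0}U_kz^k$ is orthogonal
to $zH^2$. Finally, (H1) gives $\bar Gg\simeq\bar GU=G$, and so
\[
V\bar A\simeq S|A|^2=Sg=Gg+\bar Gg\simeq G(g+1)=Gw .
\]
This is \eqref{E4}. We have found a linear equilibrium with $f\ne0$, and by
Proposition \ref{p:unique} there is no other.\done

\subsubsection{Proof of Proposition \ref{p:finite}}

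Use the inner product $\ip{x}{h}=\E\sum_tx_t\cdot h_t$. Block lower triangular
matrices preserve adaptedness to either filtration. The insider's first-order
condition is \eqref{e:foc} for every $(\mathcal F_t)$-adapted $h$. The pricing
condition gives \eqref{e:orth} for every block lower triangular matrix $g$. It
also shows that $v-p$ and $v-p'$, and hence $p'-p$, are orthogonal to all
$(\mathcal P_t)$-adapted processes. Considering deterministic deviations shows
that $G'+G'^\top$ is positive semidefinite.

The matrix $M=G+G'$ thus has positive definite symmetric part. It is
invertible, and its inverse is block lower triangular. Put $\theta=M^{-1}G'$
and $\theta'=M^{-1}G$. Then $\theta+\theta'=I$ and
\[
K:=G\theta=G-GM^{-1}G=G'\theta' .
\]
The identities \eqref{e:two} follow as before. Now
\[
\theta q'-\theta'q=M^{-1}(p'-p)-M^{-1}(\pi'-\pi),
\]
and the last term is orthogonal to $p'-p$. So \eqref{e:key} holds. With
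$\xi=M^{-1}(p'-p)$ and $\Delta=x'-x=\theta\Delta+\theta'\Delta$, it reads
\[
\ip{M\xi}{\xi}+\ip{\theta\Delta}{G\theta\Delta}
+\ip{\theta'\Delta}{G'\theta'\Delta}=0 .
\]
Each term is nonnegative, and the first two are positive definite forms in
$\xi$ and $\theta\Delta$. Hence $p=p'$ and $G'\Delta=0$. If the second
equilibrium is regular, then $G'$ is invertible and $x=x'$.

In any case $G'q'=G'q$, and so $(G-G')q=\pi'-\pi$. Suppose that some row of
$G-G'$ is nonzero, and let $s$ be the last date at which it has a nonzero
entry. The vectors $x_s$ and $q_1,\dots,q_{s-1}$ are
$\mathcal F_s$-measurable. That row therefore expresses a nontrivial linear
combination of the entries of $u_s$ as an
$\mathcal F_s\vee\mathcal P_T$-measurable variable. Under the last hypothesis
this is impossible. Thus $G=G'$, and then $x=x'$ and $\pi=\pi'$.\done

\subsubsection{Proof of Proposition \ref{p:reg}}

By Proposition \ref{p:unique}, the equilibrium satisfies \eqref{e:PW}. If
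$V=V_0/(1-\rho z)$, then $P=a(\rho)V$, which gives (R1). If
$N=N_0/(1-\rho z)$, then $W=\gamma+b(\rho)N$. Since
\[
N+\bar N=N_0+(1-\rho^2)|N|^2/N_0 ,
\]
the density $w=|W|^2$ is an affine function of $|N|^2$, which gives (R2).

In the first example, $N=1$, so $W$ is a positive constant. Then $P=W_0G$ has
positive real part in $\D$ and is outer. The function $V$ is outer as well.
So (R1) would make $V$ a positive multiple of $P$, and force $\re V\ge0$. But
the maximum of $\arg V$ on $\T$ is $2\arcsin\rho>\pi/2$.

In the second example, $N$ is outer because its zeros have modulus $\sqrt2$.
Take $G=1$, $A=Q=(N+1)/2$ and $f=0$. Then $V=2A$, $Q+B=1$ and
$V\bar A=2|A|^2=w$, so \eqref{E1}--\eqref{E4} hold. This is therefore the
unique linear equilibrium. The autocovariances of order flow at lags one and
two are $5/8$ and $1/2$. Those of noise trades are $3/4$ and $1/2$. They are
not proportional.\done

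\end{document}
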